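\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prj}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Orbits of Rational Equivalence\\ on Hyperk\"ahler Moduli Spaces}
\author{Claude}
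\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a smooth projective moduli space of stable sheaves or complexes on a K3 surface, or a generalized Kummer variety. Voisin's conjecture on coisotropic subvarieties measures a rational equivalence class of points of $M$ by its largest components. We prove that the conjectured picture holds at every point. All components of a class have the same dimension, which is given exactly by O'Grady's filtration, and every point lies on a coisotropic subvariety of the matching codimension. The graph of rational equivalence is a union of Lagrangian subvarieties.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $M$ be a complex projective hyperk\"ahler manifold of dimension $2n$. The \emph{orbit} $O_p$ of a point $p\in M$ is the set of points rationally equivalent to $p$. It is a countable union of subvarieties, each of dimension at most $n$ by Mumford's theorem \cite{Mu}. Voisin \cite{V2} introduced the locus $S_iM$ of points whose orbit has some component of dimension $\ge i$. She conjectured that $S_iM$ contains a subvariety of codimension $i$, and proved that every such subvariety is algebraically coisotropic, fibred by $i$-dimensional pieces of orbits.

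For symmetric products of a K3 surface, the largest dimension of a component of an orbit is determined by the filtration of O'Grady \cite{OG}; this is a theorem of Voisin \cite{V1}. Her conjecture is known for generalized Kummer varieties \cite{V2,Lin} and for moduli spaces of stable objects on a K3 surface \cite{SYZ,MZ}. For the latter, Shen, Yin and Zhao asked how O'Grady's filtration compares with the dimension of orbits. The induced filtrations on $\CH_0(M)$ were identified by Li and Zhang \cite{LZ}, following work of Vial \cite{Vi}.

These results concern the largest components of orbits, or the subgroups of $\CH_0(M)$ that they span. They leave open the local problem: does $O_p$ have a component of the predicted dimension \emph{through $p$ itself}, or can there be small or isolated components? In dimension two this belongs to Huybrechts' study of constant cycle curves \cite{H}. Here we solve the problem for both families above, in all dimensions and for all orbits, see Theorems~\ref{main1}, \ref{main2} and \ref{main3}. We make no claim about general deformations of these varieties.

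\subsection{Leitfaden}

Let $X$ be a projective K3 surface with Beauville--Voisin class $c$, and put $\gamma(x)=[x]-c$ for $x\in X$. The \emph{rank} $\rho(\alpha)$ of a class $\alpha\in\CH_0(X)$ of degree $0$ is the least $r$ such that
\[ \alpha=a_1\gamma(x_1)+\dots+a_r\gamma(x_r),\qquad a_i\in\Z,\ x_i\in X. \]
This is the level of $\alpha$ in O'Grady's filtration, since by \cite{OG} one may take all $a_i=1$.

We consider the following varieties $M$ of dimension $2n\ge4$. Each comes with a map $\gamma$ to the classes of degree $0$ on a K3 surface $X$.

\begin{itemize}
\item[(I)] $M$ is the moduli space of stable objects of $D^b(X)$ with a primitive Mukai vector, for a generic stability condition in Bridgeland's distinguished component \cite{BM}. This includes the Hilbert schemes $X^{[n]}$ and the moduli spaces of stable sheaves with primitive Mukai vector for a generic polarization. We put $\gamma(E)=c_2(E)-\deg(c_2(E))\,c$.
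\item[(II)] $M\subset A^{[n+1]}$ is the generalized Kummer variety of an abelian surface $A$, and $X$ is the Kummer surface of $A$. For $x\in A$ let $q(x)$ be the value of $\gamma$ at any point of $X$ above $\pm x$. If $\xi\in M$ has underlying cycle $\sum[x_i]$, we put $\gamma(\xi)=\sum q(x_i)$.
\end{itemize}

\begin{theorem}\label{main1}
Let $M$ be as in \textup{(I)} or \textup{(II)}, let $p\in M$, and put $i=n-\rho(\gamma(p))$.
\begin{itemize}
\item[\textup{(a)}] Every irreducible component of $O_p$ has dimension exactly $i$.
\item[\textup{(b)}] The point $p$ lies on a subvariety $W\subset M$ of codimension $i$ which is contained in $S_iM$. In particular $W$ is algebraically coisotropic.
\end{itemize}
\end{theorem}

Mumford's bound for the equivalence relation itself is also attained at every point.

\begin{theorem}\label{main2}
For $M$ as above, every irreducible component of
\[ \{(p,p')\in M\times M \mid [p]=[p'] \text{ in } \CH_0(M)\} \]
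has dimension $2n$. It is Lagrangian for $\pr_1^*\sigma-\pr_2^*\sigma$, where $\sigma$ is the symplectic form.
\end{theorem}

The lower bounds are obtained in two steps. After adding the same auxiliary cycle to both sides, a rational equivalence on $X$ becomes a linear equivalence of Cartier divisors on a singular curve, and then it moves in a family of half the ambient dimension (Section~\ref{sec:marked}). The main point is that the auxiliary points can be cancelled again, one pair at a time, without losing this property (Section~\ref{sec:cancel}). The upper bound in Theorem~\ref{main1} is independent of this. In case (I) it extends the inequality $\rho(\gamma(E))\le\frac12\dim\Ext^1(E,E)$ of \cite{SYZ} to families of objects (Section~\ref{sec:upper}).

Over $\Qb$ the Bloch--Beilinson conjecture predicts that all points are rationally equivalent. This turns out to be a covering property (Section~\ref{sec:descent}).

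\begin{theorem}\label{main3}
Suppose that $M$ is defined over $\Qb$. All points of $M(\Qb)$ are rationally equivalent if and only if each of them lies on an $n$-dimensional subvariety which is defined over $\Qb$ and contained in an orbit.
\end{theorem}

\section{Prerequisites}

The base field is $\C$. Varieties are integral, subvarieties are closed, and points are closed points. A rational curve may be singular. We use freely that a variety is not a countable union of proper closed subsets. The \emph{components} of a countable union $\Sigma$ of closed subsets are the maximal subvarieties contained in $\Sigma$. There are countably many. If those of dimension $e$ cover $\Sigma$, then all components have dimension $e$.

\subsection{Chow Groups of Points}\label{sec:chow}

Let $Y$ be a smooth projective variety. We need four standard facts.

\begin{itemize}
\item[(F1)] If $P$ is smooth projective and $\Gamma\in\CH^{\dim Y}(P\times Y)_\Q$, the points $p$ with $\Gamma_p=0$ in $\CH_0(Y)_\Q$ form a countable union of closed subsets \cite[Ch.~10]{V0}.
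\item[(F2)] Let $T$ be a smooth variety, $f_1,\dots,f_r\colon T\to Y$ morphisms and $a_i\in\Z$. If the class $\sum a_i[f_i(t)]$ is independent of $t$, then $\sum a_if_i^*\sigma=0$ for every holomorphic $2$-form $\sigma$ on $Y$ \cite{Mu}, \cite[Ch.~10]{V0}.
\item[(F3)] If $Y$ has trivial Albanese variety, the group $\CH_0(Y)^0$ of classes of degree $0$ is a $\Q$-vector space \cite{R}.
\item[(F4)] On a projective K3 surface $X$ all points of rational curves have the same class $c$, and the product of any two divisors is a multiple of $c$ \cite{BV}.
\end{itemize}

From now on $X$ is a fixed projective K3 surface. By (F2) the map $\gamma\colon X\to\CH_0(X)^0$ is not constant.

\subsection{Rational Curves}\label{sec:rational}

By the theorem of Chen, Gounelas and Liedtke \cite{CGL}, $X$ contains infinitely many rational curves. Only finitely many of them have any given degree, because $X$ is not uniruled.

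\begin{lemma}\label{bounded}
Let $P$ be a projective variety and $F\subset X\times P$ a closed subset, none of whose fibres over $P$ is all of $X$. Then only finitely many rational curves of $X$ are contained in a fibre.
\end{lemma}

\begin{proof}
By generic flatness and noetherian induction on $P$, the curves contained in the fibres have bounded degree.
\end{proof}

\begin{proposition}\label{contract}
Let $\sN$ be the set of integral curves on $X$ which meet only finitely many rational curves. Then $\sN$ is a finite set of smooth rational curves. It is the exceptional set of a birational morphism $X\to S$ onto a projective surface with rational double points.
\end{proposition}

\begin{proof}
Let $D\ne0$ be an effective divisor with components in $\sN$, and suppose $D^2\ge0$. By Riemann--Roch there is a non-constant rational function $f$ with poles in $D$. It is constant on each of the infinitely many rational curves disjoint from $D$. This contradicts Lemma~\ref{bounded}, applied to the closure of the graph of $f$. Hence $D^2<0$.

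For effective $D_+,D_-$ without common component one has $(D_+-D_-)^2\le D_+^2+D_-^2$. So the intersection form is negative definite on the free abelian group on $\sN$. Thus $\sN$ is finite and consists of $(-2)$-curves, and such a configuration can be contracted as stated \cite{Ar}.
\end{proof}

We fix this surface $S$. By (F4) the map $\gamma$ descends to $S$ and vanishes on its rational curves. \emph{Every curve on $S$ meets infinitely many rational curves.} Lemma~\ref{bounded} holds for $S$ as well, by pull-back to $X$.

\begin{lemma}\label{codim}
Let $f\colon L\to Y$ be a morphism of varieties, where $Y$ has quotient singularities, and let $T\subset Y$ be a subvariety of codimension $k$. Then every component of $f^{-1}(T)$ has codimension at most $k$ in $L$.
\end{lemma}

\begin{proof}
If $Y$ is smooth, $f^{-1}(T)$ is cut out in $L\times T$ locally by $\dim Y$ equations. In general, write $Y=U/G$ locally analytically, with $U$ smooth and $G$ finite. The group $G$ is transitive on the fibres of $L\times_YU\to L$, so $L\times_YU$ has pure dimension $\dim L$. For the same reason the inverse image of $T$ in $U$ has pure codimension $k$. The argument for the smooth case now applies on $U$.
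\end{proof}

\section{Marked Varieties}\label{sec:marked}

\begin{definition}
A \emph{marked variety} is a projective variety $P$ of even dimension with a map $\gamma\colon P(\C)\to\CH_0(X)^0$ which is algebraic in the following sense. There are a smooth projective variety $\widetilde P$, a surjective morphism $\pi\colon\widetilde P\to P$ and a class $\Gamma\in\CH^2(\widetilde P\times X)_\Q$ with $\gamma(\pi(t))=\Gamma_t$ for all $t$.

A product of marked varieties is marked by the sum of the markings. We write $P^-$ for $P$ with the marking $-\gamma$.
\end{definition}

\begin{definition}
A point or a subvariety of $P$ is \emph{null} if $\gamma$ vanishes on it. A point is \emph{full} if it lies on a null subvariety of dimension at least $\frac12\dim P$.
\end{definition}

By (F1) the fibres of a marking are countable unions of closed subsets. So a marking which is constant on a dense open subset of a subvariety is constant on the whole subvariety. If $p\in P$ and $p'\in P'$ are full, so is $(p,p')\in P\times P'$.

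\begin{notation}
For an integer $a\ne0$ let $S(a)$ be the surface $S$ with marking $a\gamma$. For a tuple $\ba=(a_1,\dots,a_r)$ of non-zero integers let $S(\ba)=\prod S(a_i)$. The symmetric product $S^{(d)}$ is marked by $\sum[x_i]\mapsto\sum\gamma(x_i)$.
\end{notation}

\begin{lemma}\label{mumford}
A null subvariety of $S(a_1,\dots,a_r)$ has dimension at most $r$.
\end{lemma}

\begin{proof}
By (F2) the components of its inverse image in $X^r$ are isotropic for the symplectic form $\sum a_i\pr_i^*\sigma_X$.
\end{proof}

The next two statements rest on the classical fact that a smooth curve of genus $g$ on a K3 surface moves in a linear system of dimension $g$, the dimension of its Jacobian.

\begin{proposition}\label{stable}
Let $x,y\in S^N$ satisfy $\sum\gamma(x_j)=\sum\gamma(y_j)$. Then there are $d\ge N$ and $w\in S^{d-N}$ such that $(x,w,y,w)$ is full in $S(1)^d\times S(-1)^d$.
\end{proposition}

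\begin{proof}
Lift $\sum[x_j]$ and $\sum[y_j]$ to effective cycles $z_1,z_2$ on $X$. Then $z_1-z_2=\sum\dv(f_i)$ for non-zero rational functions $f_i$ on distinct integral curves $C_i$. Let $H$ be ample. Add to the list a general member of $|kH-\sum C_i|$, $k\gg0$, with the function $1$. Now $C=\sum C_i$ is reduced and very ample, and $f=(f_i)$ is a unit in its total ring of fractions.

For $m\gg0$ choose $s_2\in H^0(X,\sO(mH))$ such that $s_2$ vanishes on no component of $C$, the section $fs_2$ is regular on $C$, and $C\cdot\dv(s_2)\ge z_2$. The last two conditions hold as soon as $s_2|_C$ lies in a suitable ideal of finite colength. Lift $fs_2$ to $s_1\in H^0(X,\sO(mH))$. Then
\[ C\cdot\dv(s_1)=z_1+w,\qquad C\cdot\dv(s_2)=z_2+w \]
for an effective cycle $w$. Write $C^2=2g-2$. We may assume that the degree $d=m\,C\cdot H$ of these cycles is at least $2g$.

Consider the triples $(C',D_1,D_2)$, where $C'\in|C|$ is smooth and $D_1,D_2$ are linearly equivalent effective divisors of degree $d$ on $C'$. They form a $\Prj^{d-g}$-bundle over the relative $d$-th symmetric product of the family of smooth members of $|C|$. This is an irreducible variety of dimension
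\[ g+d+(d-g)=2d. \]
For a general triple, $D_1$ and $D_2$ are reduced and avoid the curves of $\sN$. Moreover $D_1$ determines $C'$, since $d>C^2$. Hence the closure $\Lambda$ of the image of this variety in $S^{(d)}\times(S^{(d)})^-$ is a null subvariety of dimension $2d$.

For general $C'\in|C|$ it contains the image of $(C'\cdot\dv(s_1),\,C'\cdot\dv(s_2))$. Letting $C'$ tend to $C$, we see that it contains the image of $(z_1+w,z_2+w)$. The group $\mathfrak S_d\times\mathfrak S_d$ is transitive on the fibres of $S^d\times S^d\to S^{(d)}\times S^{(d)}$. So every point above $\Lambda$ lies on a $2d$-dimensional component of the inverse image of $\Lambda$.
\end{proof}

\begin{proposition}\label{weights}
Let $a\ne0$. There is an $N$ such that for every $x\in S$ some point $(x,y)$ is full in $S(a)\times S(-1)^N$.
\end{proposition}

\begin{proof}
Fix a very ample system $|C|$ of genus $g$ on $X$, a rational curve $R\subset X$ and an integer $k$ with $N:=a+k\,C\cdot R\ge2g$. Consider the triples $(C',x,D)$ with $C'\in|C|$ smooth, $x\in C'$ and $D\in|\,ax+k(R\cdot C')\,|$. They form an irreducible variety of dimension $g+1+(N-g)=N+1$, and $\gamma(D)=a\gamma(x)$ on it. For a general triple, $x$ and $D$ avoid the curves of $\sN$, and $D$ is reduced and determines $C'$. So the closure of the image in $S(a)\times(S^{(N)})^-$ is null, has dimension $N+1$ and surjects onto $S(a)$. Pass to its inverse image in $S(a)\times S(-1)^N$.
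\end{proof}

\section{Cancellation of Auxiliary Points}\label{sec:cancel}

To remove a pair of equal coordinates from a full point, one would like to intersect with the diagonal $\Delta\subset S\times S$ and project. The projection may lower the dimension. When it does, we replace the diagonal by a product of rational curves.

\begin{lemma}\label{transversal}
Let $F\subset S(1)\times S(-1)$ be a closed set of null points which meets $\Delta$. Then there is a null surface $T\subset S(1)\times S(-1)$ such that $F\cap T$ is finite and non-empty.
\end{lemma}

\begin{proof}
The diagonal is null, and so is $R\times R'$ for rational curves $R,R'$. By Lemma~\ref{mumford} we have $\dim F\le2$. Since $\gamma$ is not constant, no fibre of $\pr_1|_F$ or $\pr_2|_F$ is all of $S$.

\emph{Case 1: $\dim F=2$.} Let $F_0$ be a component of dimension $2$. The image under $\pr_1$ of any such component has positive dimension. Infinitely many rational curves meet $\pr_1(F_0)$. By Lemma~\ref{bounded} we can choose one of them, $R$, such that
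\begin{itemize}
\item[(i)] $R$ is not the image under $\pr_1$ of a component of $F$;
\item[(ii)] $R\times\{y\}\not\subset F$ for all $y\in S$.
\end{itemize}
Put $F'=F\cap(R\times S)$. It has dimension at most $1$ by (i), and at least $1$ by Lemma~\ref{codim} applied to $F_0$. By (ii) the map $\pr_2|_{F'}$ is finite, so $\pr_2(F')$ has dimension $1$. Choose a rational curve $R'$ which meets $\pr_2(F')$ and is not contained in it. Then $T=R\times R'$ has the required property.

\emph{Case 2: $\dim F\le1$ and $F\cap\Delta$ is finite.} Take $T=\Delta$.

\emph{Case 3: $\dim F=1$ and $F$ contains the diagonal of a curve $D\subset S$.} Choose a rational curve $R$ which meets $D$ and is not the image of a component of $F$ under $\pr_1$ or $\pr_2$. Then $T=R\times R$ meets $F$. It contains no curve of $F$, because one of the two projections of such a curve would be $R$.
\end{proof}

\begin{theorem}\label{cancel}
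Let $P$ be a marked variety. If $(p,x,x)$ is full in $P\times S(\ba)\times S(-\ba)$, then $p$ is full in $P$.
\end{theorem}

\begin{proof}
By induction we may assume that $\ba$ is a single integer $a$. Let $\dim P=2n$, and let $L\ni(p,x,x)$ be a null subvariety of dimension at least $n+2$. In particular $\gamma(p)=0$. Put
\[ F=\{(y,y')\mid(p,y,y')\in L\}. \]
On $F$ we have $a\gamma(y)=a\gamma(y')$, hence $\gamma(y)=\gamma(y')$ by (F3). Also $(x,x)\in F$. Choose $T$ as in Lemma~\ref{transversal}, a point $t\in F\cap T$, and a component $L'$ of $L\cap(P\times T)$ through $(p,t)$.

By Lemma~\ref{codim} we have $\dim L'\ge n$. The fibre of $L'\to P$ over $p$ is finite and non-empty. Therefore the image of $L'$ is a subvariety through $p$ of dimension $\dim L'$. It is null, since $L$ and $T$ are.
\end{proof}

\begin{theorem}\label{full}
Let $P$ be a marked variety of dimension $2n$ such that $\rho(\gamma(p))\le n$ for all $p\in P$. Then every null point of $P$ is full.
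\end{theorem}

\begin{proof}
\emph{Step 1: $P=S(1)^N$.} Let $x$ be null. Let $o\in S^N$ be a tuple of points lying on rational curves, so that $o$ is full in $S(1)^N$. By Proposition~\ref{stable} and Theorem~\ref{cancel}, the point $(x,o)$ is full in $S(1)^N\times S(-1)^N$. Hence $(x,o,o)$ is full in $S(1)^N\times S(-1)^N\times S(1)^N$. A second cancellation shows that $x$ is full.

\emph{Step 2: $P=S(\ba)$.} Let $x$ be null. Applying Proposition~\ref{weights} to each factor, we find a full point $(x,y)$ of $S(\ba)\times S(-1)^N$ for some $N$. Then $y$ is null in $S(1)^N$, hence full by Step 1. So $(x,y,y)$ is full, and $x$ is full by Theorem~\ref{cancel}.

\emph{Step 3: the general case.} Let $\ba$ run through the tuples of length $r\le n$. By assumption the null loci of the varieties $P\times S(-\ba)$ together map onto $P$. They have countably many components, so for some $\ba$ there is a null subvariety $\Gamma\subset P\times S(-\ba)$ which surjects onto $P$. As $\dim\Gamma\ge2n\ge n+r$, all points of $\Gamma$ are full. Given a null point $p$, choose $(p,x)\in\Gamma$. Then $x$ is null in $S(\ba)$, hence full by Step 2. Cancel $x$ from $(p,x,x)$.
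\end{proof}

\section{Upper Bound for the Dimension of Orbits}\label{sec:upper}

\begin{definition}
A marked variety $P$ of dimension $2n$ is \emph{tight} if
\[ \rho(\alpha)+\dim Z\le n \]
for every subvariety $Z\subset P$ on which $\gamma$ has a constant value $\alpha$.
\end{definition}

We show that the varieties in (I) and (II) are tight. The first lemma is due to Voisin \cite{V1} when all $a_i=1$.

\begin{lemma}\label{powers}
Let $a_1,\dots,a_r$ be non-zero integers, and let $Z\subset X^r$ be a subvariety on which $\sum a_i\gamma(x_i)=\alpha$. Then $\rho(\alpha)+\dim Z\le r$.
\end{lemma}

\begin{proof}
We use induction on $r$. The claim is clear if $Z$ is a point. Otherwise we may assume $\dim\pr_1(Z)>0$. Let $\pi\colon Z\to X^{r-1}$ forget the first coordinate. Its fibres are proper closed subsets of $X$, since $\gamma$ is not constant.

If $\pr_1(Z)$ is a rational curve, put $Z'=Z$. If not, $\pr_1(Z)$ meets infinitely many rational curves by Proposition~\ref{contract}. By Lemma~\ref{bounded} one of them, $R$, lies in no fibre of $\pi$. Let $Z'$ be a component of $Z\cap\pr_1^{-1}(R)$; then $\pi|_{Z'}$ is finite. In both cases $\gamma(x_1)=0$ on $Z'$ and $\dim\pi(Z')\ge\dim Z-1$. Apply the induction hypothesis to $\pi(Z')$.
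\end{proof}

\subsection{Moduli of Stable Objects}\label{sec:moduli}

For $E\in D^b(X)$ put
\[ d(E)=\tfrac12\dim\Ext^1(E,E),\qquad h(E)=\dim\Hom(E,E). \]
By (F4) we have $\gamma(E)=-\ch_2(E)+\deg(\ch_2(E))\,c$. So $\gamma$ is additive in triangles and is unchanged by tensoring with line bundles.

Let $M$ be as in (I). It carries a quasi-universal complex \cite{BM}, so $\gamma$ is a marking on $M$. Universal complexes exist \'etale locally, and the tangent space at $E$ is $\Ext^1(E,E)$. Thus $d(E)=n$ for $E\in M$.

The following lemma is a version of the construction used in \cite{OG} and \cite{V1}, for sheaves which need not be simple.

\begin{lemma}\label{sections}
Let $(G_t)_{t\in T}$ be a flat family of non-zero coherent sheaves on $X$ over a variety $T$, with $d=d(G_t)$ and $h=h(G_t)$ constant. There are an integer $N$, an open subset $\mathcal G$ of a Grassmann bundle over $T$ which meets every fibre, and a morphism $\psi\colon\mathcal G\to X^{(N)}$, such that:
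\begin{itemize}
\item[\textup{(i)}] the fibres $\mathcal G_t$ have dimension $N-d+h-1$;
\item[\textup{(ii)}] $\gamma\circ\psi=\gamma(G_t)$ on $\mathcal G_t$;
\item[\textup{(iii)}] a fibre of $\psi$ meets each $\mathcal G_t$ in dimension at most $h-1$, and if it meets both $\mathcal G_t$ and $\mathcal G_{t'}$, then $G_t\cong G_{t'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Twist the family so that its members are globally generated without higher cohomology, and replace each member $G$ by the kernel of $H^0(G)\otimes\sO\to G$. Up to a shift this is the spherical twist by $\sO$, which is an autoequivalence \cite{ST}. It changes the sign of $\gamma$. Do this twice, and twist once more by a sufficiently ample line bundle. We obtain a family of vector bundles $F_t$ of rank $s\ge2$, globally generated without higher cohomology. They have the same invariants $d,h,\gamma$ as the $G_t$, and $F_t\cong F_{t'}$ if and only if $G_t\cong G_{t'}$.

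Put $L=\det F_t$, $N=\deg c_2(F_t)$ and $m=\dim H^0(F_t)$. A general subspace $V\subset H^0(F_t)$ of dimension $s-1$ gives an exact sequence
\begin{equation}\label{ext}
0\to V\otimes\sO\to F_t\to I_\xi\otimes L\to0
\end{equation}
with $\xi$ reduced of length $N$. Let $\mathcal G$ be the open set of such pairs $(t,V)$, and put $\psi(t,V)=\xi$. Then (ii) holds. Riemann--Roch gives
\[ m=2s+\tfrac12L^2-N,\qquad d-h=\tfrac12L^2-s(m-s). \]
Eliminating $L^2$, we get $(s-1)(m-s+1)=N-d+h-1$, which is (i).

By Serre duality $\Hom(F_t,\sO)=\Ext^1(F_t,\sO)=0$. So (\ref{ext}) induces an isomorphism $V^*\to\Ext^1(I_\xi\otimes L,\sO)$, that is, it is the universal extension. Hence $\xi$ determines the pair $(F_t,V)$ up to isomorphism. In particular the subspaces $V\subset H^0(F_t)$ with a given $\xi$ lie in one orbit of $\Aut(F_t)/\C^*$. This proves (iii).
\end{proof}

To pass from sheaves to complexes we use a sharpened form of Mukai's lemma \cite{Mk}. The usual form plays the corresponding role in \cite{SYZ}.

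\begin{lemma}\label{mukai}
Let $F\to E\to G$ be a triangle in $D^b(X)$ with $\Hom(F,G)=0$. Then the natural map $\Ext^1(G,F)\to\Ext^1(E,E)$ has rank $d(E)-d(F)-d(G)$.
\end{lemma}

\begin{proof}
The triangle induces a filtration of $\Ext^1(E,E)$ with three steps. The bottom step is the image of $\Ext^1(G,F)$. The top quotient is the image of $\Ext^1(E,E)\to\Ext^1(F,G)$. These two maps are Serre dual, so they have the same rank. The middle quotient is the cohomology of
\[ \Hom(F,G)\to\Ext^1(F,F)\oplus\Ext^1(G,G)\to\Ext^2(G,F). \]
The first term vanishes by assumption and the last by Serre duality. Now add the dimensions.
\end{proof}

\begin{lemma}\label{isotrivial}
Let $T$ be a smooth variety with a family $(E_t)$ inducing an unramified morphism $T\to M$. Suppose that the cohomology sheaves of the family are flat over $T$, and that $\mathcal H^j(E_t)\cong G^j$ for fixed sheaves $G^j$ and all $t$. Then
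\[ \dim T\le n-\sum_jd(G^j). \]
\end{lemma}

\begin{proof}
The scheme of isomorphisms between the $j$-th cohomology sheaf and the constant family $G^j$ surjects onto $T$. By generic smoothness it has a section over some variety \'etale over $T$. So we may assume that all cohomology sheaves are constant families.

By flatness the truncations $E_j=\tau_{\le j}E$ form families as well. Fix $t\in T$. Let $U_j$ be the space of tangent vectors at $t$ along which all $E_i$ with $i\le j$ deform trivially to first order. It is the whole tangent space for $j\ll0$, and it is zero for $j\gg0$ because $T\to M$ is unramified.

Consider the triangle $E_{j-1}\to E_j\to G^j[-j]$, in which $\Hom(E_{j-1},G^j[-j])=0$. Along a vector of $U_{j-1}$ both outer terms deform trivially. So only the connecting morphism varies, and the Kodaira--Spencer class of $E_j$ lies in the image of $\Ext^1(G^j[-j],E_{j-1})$. By Lemma~\ref{mukai},
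\[ \dim U_{j-1}/U_j\le d(E_j)-d(E_{j-1})-d(G^j). \]
Sum over $j$.
\end{proof}

\begin{theorem}\label{tightI}
A moduli space $M$ as in \textup{(I)} is tight.
\end{theorem}

\begin{proof}
Let $\gamma=\alpha$ on a subvariety $Z\subset M$. Choose a variety $T$, \'etale over the smooth locus of $Z$, which carries a universal family $(E_t)$. After shrinking $T$, the cohomology sheaves are flat over $T$, and $d_j=d(\mathcal H^j(E_t))$ and $h_j=h(\mathcal H^j(E_t))$ are constant.

Apply Lemma~\ref{sections} to each non-zero cohomology sheaf, and take the fibre product over $T$. We get a variety $\mathcal G$ and a morphism $\psi\colon\mathcal G\to\prod_jX^{(N_j)}$. With $N=\sum N_j$,
\[ \dim\mathcal G=\dim Z+N-\sum d_j+\sum(h_j-1). \]
The image in $T$ of a fibre of $\psi$ is a constructible set on which all cohomology sheaves have constant isomorphism class. By Lemma~\ref{isotrivial}, applied to its smooth strata, it has dimension at most $n-\sum d_j$. So the fibres of $\psi$ have dimension at most $n-\sum d_j+\sum(h_j-1)$, and
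\[ \dim\psi(\mathcal G)\ge\dim Z+N-n. \]
On the closure of $\psi(\mathcal G)$ we have $\sum_j(-1)^j\gamma(\xi_j)=\alpha$. Lift it to a subvariety of $X^N$ of the same dimension. Lemma~\ref{powers} gives $\rho(\alpha)\le n-\dim Z$.
\end{proof}

\subsection{Generalized Kummer Varieties}\label{sec:kummer}

Let $M$ be as in (II). Let $\widetilde A$ be the blow-up of $A$ in its $2$-torsion points, which is a double cover of $X$. The maps $q$ and $\gamma$ are induced by the correspondence $A\leftarrow\widetilde A\to X$ and by the universal subscheme, so they are markings on $A$ and $M$.

By Bloch's theorem \cite{Bl}, the expression
\[ b(x,y)=[x+y]-[x]-[y]+[0]\in\CH_0(A)_\Q \]
is additive in each variable. The pull-back $\CH_0(X)_\Q\to\CH_0(\widetilde A)_\Q=\CH_0(A)_\Q$ is injective, and it sends $q(x)$ to
\begin{equation}\label{quadratic}
[x]+[-x]-2[0]=-b(x,-x)=b(x,x).
\end{equation}
Thus $q$ is a quadratic function. In particular it is invariant under translation by torsion points.

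\begin{theorem}\label{tightII}
A generalized Kummer variety $M$ is tight.
\end{theorem}

\begin{proof}
Let $\gamma=\alpha$ on a subvariety $Z$. Suppose that the cycle of a general point of $Z$ consists of $s$ distinct points with multiplicities $m_1,\dots,m_s$. Over such a cycle the Hilbert--Chow morphism has a fibre of dimension $n+1-s$ \cite{Br}. Hence the group $B'=\{x\in A^s\mid\sum m_ix_i=0\}$ contains a subvariety $Z'$ with
\[ \dim Z'\ge\dim Z-(n+1-s),\qquad\sum m_iq(x_i)=\alpha\ \text{ on }Z'. \]
After translation by a torsion point, $Z'$ lies in the identity component of $B'$.

Choose a basis $u_1,\dots,u_{s-1}\in\Z^s$ of the space $\{u\in\Q^s\mid\sum m_iu^{(i)}=0\}$ which is orthogonal for the form $\sum m_i(u^{(i)})^2$. Let $a_j>0$ be the value of this form at $u_j$. The map $y\mapsto\sum u_jy_j$ is an isogeny from $A^{s-1}$ onto the identity component of $B'$. By (\ref{quadratic}) it transforms $\sum m_iq(x_i)$ into $\sum a_jq(y_j)$.

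Take a subvariety of $\widetilde A^{s-1}$ which surjects onto $Z'$. Its image under the finite map to $X^{s-1}$ has dimension at least $\dim Z'$. Lemma~\ref{powers} gives $\rho(\alpha)\le s-1-\dim Z'\le n-\dim Z$.
\end{proof}

\section{Structure of the Orbits}

\subsection{Fibres of a Tight Marking}

\begin{theorem}\label{fibres}
Let $P$ be a tight marked variety of dimension $2n$. Let $p\in P$, $\alpha=\gamma(p)$ and $r=\rho(\alpha)$.
\begin{itemize}
\item[\textup{(a)}] Every component of $\gamma^{-1}(\alpha)$ has dimension $n-r$.
\item[\textup{(b)}] The point $p$ lies on a subvariety $W$ of dimension $n+r$ on which $\rho\circ\gamma\le r$, and which contains a null point.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\alpha=\sum_{i=1}^ra_i\gamma(x_i)$ with $x=(x_i)\in S^r$. The $a_i$ are non-zero by minimality. Tightness, applied to points, gives $\rho\circ\gamma\le n$ on $P$. So $P\times S(-\ba)$ satisfies the assumption of Theorem~\ref{full}. Hence its null point $(p,x)$ lies on a null subvariety $L$ of dimension at least $n+r$.

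The fibre $L_x$ of $L\to S^r$ is contained in $\gamma^{-1}(\alpha)$. Each of its components has dimension at least $\dim L-2r\ge n-r$. By tightness no subvariety of $\gamma^{-1}(\alpha)$ has dimension larger than $n-r$. So $p$ lies on a component of $\gamma^{-1}(\alpha)$ of dimension $n-r$. The same holds for every other point of $\gamma^{-1}(\alpha)$, and (a) follows.

The equality $\dim L_x=n-r$ also shows that $\dim L=n+r$ and that $L$ surjects onto $S^r$. The fibre of $L\to P$ over $p$ is finite, by Lemma~\ref{powers} applied to its inverse image in $X^r$. So the image $W$ of $L$ in $P$ has dimension $n+r$. Since $L$ is null, $\rho\circ\gamma\le r$ on $W$. A point of $L$ above a tuple of points of rational curves gives a null point of $W$.
\end{proof}

By Lemma~\ref{powers}, this theorem also applies to the symmetric products $X^{(n)}$.

\subsection{Proof of the Main Theorems}

\begin{proposition}\label{orbits}
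For $M$ as in \textup{(I)} or \textup{(II)}, the orbits in $M$ are the fibres of $\gamma$.
\end{proposition}

\begin{proof}
In case (I) this is the theorem of Marian and Zhao \cite{MZ}: two points $E,E'$ of $M$ are rationally equivalent if and only if $c_2(E)=c_2(E')$ in $\CH_0(X)$.

We recall the argument in case (II), cf.\ \cite{Lin,MZ}. Since $b(x,y)=b(-x,-y)$, the map $x\mapsto[x]-[-x]$ is additive. For $\sum x_i=0$ this gives $\sum b(x_i,x_i)=2\sum([x_i]-[0])$. So $\gamma(\xi)$ carries the same information as the class $z=\sum[x_i]\in\CH_0(A)_\Q$ of the cycle of $\xi$. The class $z$ depends only on $[\xi]\in\CH_0(M)$, by the action of the universal subscheme.

Conversely, by inclusion and exclusion the class $\widetilde z=\sum_{\tau\in\mathfrak S_{n+1}}[(x_{\tau(0)},\dots,x_{\tau(n)})]$ on $A^{n+1}$ is a universal combination of diagonal push-forwards of exterior powers of $z$. Let $B\subset A^{n+1}$ be the kernel of the sum map. The homomorphism $A^{n+1}\to B$ given by $(x_i)\mapsto((n+1)x_i-\sum_jx_j)$ restricts to multiplication by $n+1$ on $B$, which acts bijectively on $\CH_0(B)_\Q$. So $z$ determines the class of $\widetilde z$ in $\CH_0(B)_\Q$. The birational morphism $M\to B/\mathfrak S_{n+1}$ induces an isomorphism on $\CH_0(-)_\Q$ \cite[Examples 16.1.11 and 16.1.13]{F}. Hence $z$ determines $[\xi]$ up to torsion, and there is no torsion by (F3).
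\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The variety $M$ is tight by Theorems~\ref{tightI} and \ref{tightII}. Part (a) follows from Theorem~\ref{fibres}(a) and Proposition~\ref{orbits}. The subvariety $W$ of Theorem~\ref{fibres}(b) has codimension $i$, and by part (a) the orbit of each of its points has dimension at least $i$. A subvariety of codimension $i$ contained in $S_iM$ is algebraically coisotropic by Voisin's theorem \cite{V2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Proposition~\ref{orbits} the set in question is the null locus of $M\times M^-$. By tightness $\rho\circ\gamma\le2n$ on this variety. So Theorem~\ref{full} shows that the null locus is covered by null subvarieties of dimension at least $2n$. By (F2) every null subvariety is isotropic for $\pr_1^*\sigma-\pr_2^*\sigma$, and therefore has dimension at most $2n$.
\end{proof}

\subsection{Fields of Definition}\label{sec:descent}

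\begin{proof}[Proof of Theorem~\ref{main3}]
The null locus $O\subset M$ is non-empty by Theorem~\ref{fibres}(b). By Theorem~\ref{main1} it is the only orbit containing a subvariety of dimension $n$, and all its components have this dimension. Hence $O$ is stable under $\Aut(\C/\Qb)$. Each of its components has only countably many conjugates, so it is defined over $\Qb$. In particular $O$ contains a point of $M(\Qb)$. Both conditions of the theorem are therefore equivalent to $M(\Qb)\subset O$.
\end{proof}

\section*{Glossary}

\noindent{\large Zero-cycles}
\medskip

\noindent
\begin{tabular}{lll}
$c$ & Beauville--Voisin class of the K3 surface $X$ & \ref{sec:chow}\\
$\gamma$ & marking; $\gamma(x)=[x]-c$ on $X$ & \ref{sec:marked}\\
$\rho(\alpha)$ & rank of $\alpha\in\CH_0(X)^0$ & 0.1\\
$O_p$ & orbit of $p$ under rational equivalence & 0\\
$S_iM$ & points whose orbit has a component of dimension $\ge i$ & 0\\
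$q$, $b$ & quadratic marking of $A$ and its bilinear form & \ref{sec:kummer}
\end{tabular}

\bigskip
\noindent{\large Varieties and Complexes}
\medskip

\noindent
\begin{tabular}{lll}
$\sN$ & curves meeting only finitely many rational curves & \ref{sec:rational}\\
$S$ & contraction of $\sN$ in $X$ & \ref{sec:rational}\\
$S(\ba)$ & $S^r$ with marking $\sum a_i\gamma(x_i)$ & \ref{sec:marked}\\
$P^-$ & $P$ with the opposite marking & \ref{sec:marked}\\
$d(E)$, $h(E)$ & $\frac12\dim\Ext^1(E,E)$ and $\dim\Hom(E,E)$ & \ref{sec:moduli}
\end{tabular}

\end{document}
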